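# A one-determinant proof of Rosengren's Karlsson–Minton reduction formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosengren proved that a general multilateral U(n) series of Karlsson–Minton type reduces to a finite sum. His proof is an induction starting from Gustafson's U(n) ${}_6\psi_6$ summation. We give a direct proof of the full theorem that assumes no summation or transformation formula. The generating function of the series is a determinant, and a one-variable telescoping sum makes this determinant block triangular. One diagonal block gives the finite sum. The other gives the infinite product, and it is evaluated by the simplest case of the same factorization.

## 1. Introduction

### The theorem

Fix a complex number $q$ with $0<|q|<1$. For $r\ge0$ put
$$(v)_r=\prod_{j=0}^{r-1}(1-vq^j),\qquad \frac1{(v)_{-r}}=(vq^{-r})_r .$$
We define $(v)_\infty$ likewise and write $(v,v')_r=(v)_r(v')_r$. We use two elementary identities, for integers $r\ge 0$ and $y$:
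$$\frac{(vq^r)_y}{(v)_y}=\frac{(vq^y)_r}{(v)_r},\tag{1}$$
$$\frac{(v)_r}{(v')_r}=\Big(\frac v{v'}\Big)^r\frac{(q^{1-r}/v)_r}{(q^{1-r}/v')_r}.\tag{2}$$
Where the left side of (1) is indeterminate, it is defined by the right side.

For an integer vector $y$, let $|y|$ be the sum of its coordinates, and let $zq^y=(z_kq^{y_k})_k$. A capital letter denotes a product of coordinates, as in $Z=z_1\cdots z_n$. Finally,
$$\Delta(v)=\det(v_i^{j-1})=\prod_{i<j}(v_j-v_i).$$

Let $n\ge1$, $p\ge0$, $a,b,z\in(\mathbb C^*)^n$, $c\in(\mathbb C^*)^p$ and $m\in\mathbb Z_{\ge0}^p$. Put
$$K=\prod_{i,k=1}^n\frac{(b_i/a_k,\;qz_k/z_i)_\infty}{(q/a_kz_i,\;b_iz_k)_\infty}.$$
For integer vectors $x$ with $0\le x\le m$ coordinatewise, put
$$T(x)=\frac{\Delta(cq^x)}{\Delta(c)}\prod_{i=1}^p\prod_{k=1}^n\frac{(c_i/a_k)_{x_i}}{(qc_i/b_k)_{x_i}}\prod_{i,k=1}^p\frac{(q^{-m_k}c_i/c_k)_{x_i}}{(qc_i/c_k)_{x_i}}.$$

**Theorem** (Rosengren [R1, Theorem 3.1]). *Let $M=|m|$. Suppose that $|q^{1-M-n}B/A|<1$ and that no denominator below, or in $K$ or $T(x)$, vanishes. Then*
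$$
\begin{aligned}
&\sum_{\substack{y\in\mathbb Z^n\\ |y|=0}}\frac{\Delta(zq^y)}{\Delta(z)}\prod_{i=1}^p\prod_{k=1}^n\frac{(c_iz_kq^{m_i})_{y_k}}{(c_iz_k)_{y_k}}\prod_{i,k=1}^n\frac{(a_iz_k)_{y_k}}{(b_iz_k)_{y_k}}\\
&\quad=K\,\frac{(q^{1-M}/AZ,\;q^{1-n}BZ)_\infty}{(q,\;q^{1-M-n}B/A)_\infty}\prod_{i=1}^p\prod_{k=1}^n\frac{(q^{-m_i}b_k/c_i)_{m_i}}{(q^{1-m_i}/c_iz_k)_{m_i}}\\
&\qquad\times\sum_{0\le x\le m}T(x)\,q^{|x|}\frac{(q^n/BZ)_{|x|}}{(q^{1-M}/AZ)_{|x|}}.
\end{aligned}\tag{3}
$$

### Previous work

The case $M=0$ is Gustafson's U(n) ${}_6\psi_6$ sum [G, Theorem 1.15], first proved by residue calculus and theta function identities. Its generating function is the Milne–Gustafson ${}_1\psi_1$ sum [G, Theorem 1.17]. Ito and Forrester [IF, §3] gave a simpler proof of the latter. They use a $q$-difference equation, divide the series by its zeros and poles, and identify the quotient in a one-dimensional space of theta functions.

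The only earlier proof of the full theorem that I know is Rosengren's. It takes Gustafson's sum as given and treats $m=(1,\dots,1)$ by induction on $p$. Each step starts in dimension $n+1$, passes to a removable singularity, subtracts two half-space sums, and compares the result termwise with the claimed formula. A specialization then gives general $m$. A similar induction proves the $C_n$ analogue in [R2].

Terminating cases of (3) are related to Kajihara's transformations [K]. Kajihara and Noumi [KN] proved the balanced one from the Cauchy determinant. Those results concern unilateral series.

### What is new

The new contribution is the proof, which rests on the single factorization in Lemma 1. It is simpler than the combination of [R1] with [G] or [IF] in three respects.

1. Rosengren's induction through higher dimensions, with its singular limits and termwise comparison, is replaced by one triangular column operation. The dimension $n$ stays fixed, and the finite sum is derived without being known in advance.
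2. Gustafson's sum is no longer a separate input. It follows from the case $M=1$ of the same lemma, without residues or theta function theory. Ramanujan's ${}_1\psi_1$ sum, used in the last step, is also proved on the way.
3. Every convergence question reduces to the ratio test for a one-variable series.

Several ingredients are borrowed. Rosengren observed that the Karlsson–Minton factor comes from a Vandermonde product with frozen variables. Bordering a determinant by evaluation rows is the device behind Christoffel's formula [S, §2.5]. The telescoping is the basic relation of Aomoto's method, as described in [IF].

Section 3 follows the plan of Andrews and Askey's proof [AA] of Ramanujan's sum. Its unilateral step is Milne's U(n) $q$-binomial theorem [M], obtained from the same recurrence as in [IF]. Specialization to geometric progressions is used in [R1] and [KN]. The passage from ${}_1\psi_1$ to ${}_6\psi_6$ sums by taking coefficients appears in [MS]. We prove everything that we use.

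## 2. The determinant

In this section and the next, $a$, $b$, $z$ need only satisfy
$$\Delta(z)\prod_{i,k=1}^n(q/a_iz_k,\;b_iz_k)_\infty\neq0 .$$
Let $M\ge0$ be any integer, and let $t$ lie in the annulus
$$|q^{1-M-n}B/A|<|t|<1.\tag{4}$$
For $1\le k\le n$ and a polynomial $f$, define
$$w_k(y)=t^y\prod_{i=1}^n\frac{(a_iz_k)_y}{(b_iz_k)_y},\qquad L_kf=\sum_{y\in\mathbb Z}w_k(y)f(z_kq^y).$$

As $y\to+\infty$, the factor taking $w_k(y)$ to $w_k(y+1)$ tends to $t$. The factor taking $w_k(1-y)$ to $w_k(-y)$ is
$$t^{-1}\prod_{i=1}^n\frac{q^y-b_iz_k}{q^y-a_iz_k},$$
which tends to $B/(At)$. By the ratio test and (4), $L_kf$ converges absolutely when $\deg f<n+M$. The convergence is locally uniform in $(a,b,z,t)$, including at points where some $b_i$ are zero.

For a polynomial $P(X)$ of degree at most $M$, put
$$S[P]=\sum_{y\in\mathbb Z^n}\frac{\Delta(zq^y)}{\Delta(z)}\prod_{k=1}^nw_k(y_k)P(z_kq^{y_k}),\qquad F=S[1].$$
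The polynomial $\Delta(X_1,\dots,X_n)\prod_kP(X_k)$ has degree less than $n+M$ in each variable. Hence $S[P]$ also converges absolutely and locally uniformly, and is holomorphic in the parameters.

For nonzero $b_i$, put
$$s=\frac{q^nAt}{B},\qquad\alpha(X)=\prod_{i=1}^n(X-1/a_i),\qquad\beta(X)=\prod_{i=1}^n(X-q/b_i),$$
$$g_j(X)=X^j\beta(X)-s\,(qX)^j\alpha(X).$$

**Lemma 1.** *If (4) holds, then for all $u\in\mathbb C^M$,*
$$(s)_M\,\Delta(u)\,S\Big[\prod_{j=1}^M(u_j-X)\Big]=F\cdot\det_{1\le i,j\le M}\big(g_{j-1}(u_i)\big).\tag{5}$$

*Proof.* With $X=z_kq^y$, the definition of $w_k$ gives
$$w_k(y+1)\,\beta(qX)=s\,w_k(y)\,\alpha(X).$$
Thus $w_k(y)g_j(X)=h(y)-h(y+1)$, where $h(y)=w_k(y)(z_kq^y)^j\beta(z_kq^y)$. For $j<M$ the series $\sum_y h(y)$ converges absolutely, so
$$L_kg_j=0\qquad(0\le j<M).\tag{6}$$

Form the square matrix whose columns are
$$\big(L_1f,\dots,L_nf,\;f(u_1),\dots,f(u_M)\big)^{\mathsf T},\qquad f=1,X,\dots,X^{n+M-1}.$$
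By linearity in the first $n$ rows, its determinant is
$$\sum_{y\in\mathbb Z^n}\Delta(zq^y,u)\prod_{k=1}^nw_k(y_k)=\Delta(z)\,\Delta(u)\,S\Big[\prod_{j=1}^M(u_j-X)\Big].$$
In the same way, its upper left $n\times n$ block has determinant $\Delta(z)F$.

Now replace $X^{n+j}$ by $g_j$ for $0\le j<M$. Since
$$g_j=(1-sq^j)X^{n+j}+\text{lower terms},$$
this triangular column operation multiplies the determinant by $(s)_M$. By (6), the upper right block of the new matrix is zero. The new determinant is therefore $\Delta(z)F\det(g_{j-1}(u_i))$. Dividing by $\Delta(z)$ gives (5). ∎

It remains to compute the two factors on the right of (5) and take the constant term in $t$.

## 3. The first block

We now derive the Milne–Gustafson sum from Lemma 1. A reader who takes Gustafson's results as given, as [R1] does, can skip this proof.

**Lemma 2.** *For $|q^{1-n}B/A|<|t|<1$,*
$$F=K\,\frac{(AZt,\;q/AZt)_\infty}{(t,\;q/s)_\infty}.\tag{7}$$

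*Proof.* The case $M=1$ of Lemma 1 reads
$$(1-s)\,S[u-X]=\big(\beta(u)-s\alpha(u)\big)F,\qquad |q^{-n}B/A|<|t|<1.\tag{8}$$
We use it at two values of $u$.

*Dependence on $b$.* Apply (8) with $b_i$ replaced by $qb_i$ and with $u=1/b_i$. Then $s$ becomes $s/q$, the term $\beta(u)$ vanishes, and the annulus becomes that of the present lemma. Since
$$\frac{1-b_iz_kq^y}{(qb_iz_k)_y}=\frac{1-b_iz_k}{(b_iz_k)_y},$$
we obtain
$$F=\frac1{1-q/s}\prod_{k=1}^n\frac{1-b_i/a_k}{1-b_iz_k}\cdot F\big|_{b_i\to qb_i}.$$
Apply this $N$ times for each $i$, noting that every step multiplies $q/s$ by $q$. Letting $N\to\infty$ gives
$$F=\frac{F_0}{(q/s)_\infty}\prod_{i,k=1}^n\frac{(b_i/a_k)_\infty}{(b_iz_k)_\infty},\qquad F_0=F\big|_{b=0}.\tag{9}$$

*The value of $F_0$.* It remains to show that, for $0<|t|<1$,
$$F_0=\frac{(AZt,\;q/AZt)_\infty}{(t)_\infty}\prod_{i,k=1}^n\frac{(qz_k/z_i)_\infty}{(q/a_kz_i)_\infty}.\tag{10}$$
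Both sides are holomorphic in $(a,z,t)\in(\mathbb C^*)^{2n}\times\{0<|t|<1\}$ off the zero set of $\Delta(z)\prod_{i,k}(q/a_kz_i)_\infty$. This domain is connected, so we may restrict to the nonempty open subset where $|AZt|>1$ and $\prod_{i,k}(qz_k/z_i)_\infty\ne0$.

There we may choose $b_i=q/z_i$ for all $i$, so that $s=AZt$. Each $w_k(y)$ now contains the factor $1/(q)_y$, which vanishes for $y<0$. Hence $F=F(t)$ is a power series, convergent for $|t|<1$, with $F(0)=1$. Take $u=0$ in (8). We have
$$S[-X]=(-1)^nZF(qt),\qquad\beta(0)-s\alpha(0)=(-1)^nZ(1-t),$$
and therefore
$$(1-AZt)F(qt)=(1-t)F(t).$$
This holds on an annulus, hence throughout the disc. Iterating gives $F(t)=(AZt)_\infty/(t)_\infty$. Substituting this and $b_i=q/z_i$ into (9) proves (10). ∎

The case $n=1$, $z_1=1$ of (7) is Ramanujan's sum. For $|\mu/\lambda|<|t|<1$ and $(q/\lambda,\mu)_\infty\neq0$, it says
$$\frac{(\lambda t,\;q/\lambda t)_\infty}{(t,\;\mu/\lambda t)_\infty}=\frac{(q/\lambda,\;\mu)_\infty}{(q,\;\mu/\lambda)_\infty}\sum_{N\in\mathbb Z}\frac{(\lambda)_N}{(\mu)_N}t^N.\tag{11}$$

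## 4. The second block

From now on assume the hypotheses of the Theorem, with $M=|m|$. They say in particular that the annulus (4) is nonempty. Since $\Delta(c)\prod_{i,k}(qc_i/c_k)_{m_i}\ne0$, the numbers $c_iq^r$ with $1\le i\le p$ and $0\le r\le m_i$ are distinct. This ensures that the Vandermonde products below are nonzero.

**Lemma 3.** *Let $P(X)=\prod_{i=1}^p(c_iX)_{m_i}$. On the annulus (4),*
$$(s)_M\,S[P]=F\prod_{i=1}^p\prod_{k=1}^n(qc_i/b_k)_{m_i}\sum_{0\le x\le m}T(x)\,(q^Ms)^{|x|}.\tag{12}$$

*Proof.* In Lemma 1, let $u$ be the concatenation of the $p$ strings
$$(1/c_i,\;q^{-1}/c_i,\;\dots,\;q^{1-m_i}/c_i).$$
Then $\prod_j(u_j-X)=UP(X)$, so the left side of (5) is $(s)_M\Delta(u)U^nS[P]$.

Put $V(v)=(1,v,\dots,v^{M-1})$. Row $j$ of the determinant in (5) is
$$\beta(u_j)V(u_j)-s\alpha(u_j)V(qu_j).$$
Expanding by linearity in the rows gives a sum of Vandermonde determinants in which some entries of $u$ are multiplied by $q$. If an entry is multiplied by $q$ and its predecessor in the string is not, two rows coincide and the term vanishes.

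In each surviving term, therefore, exactly the first $x_i$ entries of string $i$ are multiplied by $q$, for some $0\le x\le m$. Call the resulting vector $u^x$. Its $i$th string is
$$(q^{1-r}/c_i)_{0\le r\le m_i,\ r\ne x_i}.$$
At an entry $v=q^{-r}/c_i$ of $u$ we have
$$\alpha(v)=v^n\prod_{k=1}^n(1-q^rc_i/a_k),\qquad\beta(v)=v^n\prod_{k=1}^n(1-q^{r+1}c_i/b_k).$$
So the determinant in (5) equals
$$U^n\prod_{i=1}^p\prod_{k=1}^n(qc_i/b_k)_{m_i}\sum_{0\le x\le m}(-s)^{|x|}\,\Delta(u^x)\prod_{i=1}^p\prod_{k=1}^n\frac{(c_i/a_k)_{x_i}}{(qc_i/b_k)_{x_i}}.$$
Thus (12) follows from
$$\frac{\Delta(u^x)}{\Delta(u)}=(-q^M)^{|x|}\,\frac{\Delta(cq^x)}{\Delta(c)}\prod_{i,k=1}^p\frac{(q^{-m_k}c_i/c_k)_{x_i}}{(qc_i/c_k)_{x_i}}.\tag{13}$$

Both sides of (13) equal $1$ at $x=0$. Raise one coordinate $x_i<m_i$ by one, and let $\gamma=c_iq^{x_i}$ before the change. A single entry of $u^x$ moves, from $1/\gamma$ to $q/\gamma$. The left side of (13) is multiplied by the product, over the other $M-1$ entries $v=q^{1-r}/c_k$, of
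$$\frac{q-\gamma v}{1-\gamma v}=q\,\frac{1-q^{-r}\gamma/c_k}{1-q^{1-r}\gamma/c_k}.$$
Here $r$ runs through $0,\dots,m_k$, omitting $x_k$ when $k\ne i$ and omitting both $x_i$ and $x_i+1$ when $k=i$. The product over each string telescopes, and the total is
$$q^{M-1}\cdot\frac{1-q}{1-q^{-1}}\cdot\prod_{k\ne i}\frac{c_kq^{x_k}-q\gamma}{c_kq^{x_k}-\gamma}\cdot\prod_{k=1}^p\frac{1-q^{-m_k}\gamma/c_k}{1-q\gamma/c_k}.$$
The two middle factors come from the omitted values of $r$, and the last comes from the ends of the strings. Since $(1-q)/(1-q^{-1})=-q$, this is exactly the factor by which the right side of (13) changes. ∎

## 5. Proof of the Theorem

By (1), the left side of (3) is the constant term of the Laurent series
$$G(t)=\frac{S[P]}{\prod_{i=1}^p\prod_{k=1}^n(c_iz_k)_{m_i}}$$
on the annulus (4). In particular, it converges absolutely and is continuous in the parameters. Put
$$\lambda=q^MAZ,\qquad\mu=q^{1-n}BZ.$$
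Then (4) reads $|\mu/\lambda|<|t|<1$, and $q^Ms=q\lambda t/\mu$. Also $(s)_M\ne0$, because $|q^{M-1}s|>1$. Both sides of (3) are continuous, so we may assume $(q/\lambda,\mu)_\infty\ne0$.

By (2),
$$\frac{(AZt)_M}{(s)_M}=\Big(\frac\mu q\Big)^M\frac{(q/\lambda t)_M}{(\mu/\lambda t)_M}.$$
Hence (7) can be written
$$\frac F{(s)_M}=K\Big(\frac\mu q\Big)^M\frac{(\lambda t,\;q/\lambda t)_\infty}{(t,\;\mu/\lambda t)_\infty}.$$
Inserting this into (12) and expanding by (11) gives
$$G(t)=C\sum_{0\le x\le m}T(x)\Big(\frac{q\lambda t}\mu\Big)^{|x|}\sum_{N\in\mathbb Z}\frac{(\lambda)_N}{(\mu)_N}t^N,\tag{14}$$
where
$$C=K\,\frac{(q/\lambda,\;\mu)_\infty}{(q,\;\mu/\lambda)_\infty}\Big(\frac\mu q\Big)^M\prod_{i=1}^p\prod_{k=1}^n\frac{(qc_i/b_k)_{m_i}}{(c_iz_k)_{m_i}}.$$

This $C$ is the prefactor in (3). Indeed, $\mu/q=\prod_k(b_kz_k/q)$, and by (2),
$$\Big(\frac{b_kz_k}q\Big)^{m_i}\frac{(qc_i/b_k)_{m_i}}{(c_iz_k)_{m_i}}=\frac{(q^{-m_i}b_k/c_i)_{m_i}}{(q^{1-m_i}/c_iz_k)_{m_i}}.$$

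The constant term of (14) comes from $N=-|x|$. With $r=|x|$, one more use of (2) gives
$$\Big(\frac{q\lambda}\mu\Big)^r\frac{(\lambda)_{-r}}{(\mu)_{-r}}=q^r\frac{(q/\mu)_r}{(q/\lambda)_r}=q^r\frac{(q^n/BZ)_r}{(q^{1-M}/AZ)_r}.$$
So the constant term of $G$ is the right side of (3). ∎

**Remark.** Lemmas 2 and 3 together give the ${}_1\psi_1$ form of the reduction formula, [R1, Corollary 4.17]. Rosengren deduces that form from (3). Proving it first is what makes the argument short: without the constraint $|y|=0$, the $n$ summations separate into the rows of a determinant.

## References

Numbered results in [R1] and [IF] refer to the arXiv versions.

[AA] G. E. Andrews and R. Askey, *A simple proof of Ramanujan's summation of the ${}_1\psi_1$*, Aequationes Math. 18 (1978), 333–337.

[G] R. A. Gustafson, *Multilateral summation theorems for ordinary and basic hypergeometric series in U(n)*, SIAM J. Math. Anal. 18 (1987), 1576–1596.

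[IF] M. Ito and P. J. Forrester, *The $q$-Dixon–Anderson integral and multi-dimensional ${}_1\psi_1$ summations*, J. Math. Anal. Appl. 423 (2015), 1704–1737; arXiv:1308.6650.

[K] Y. Kajihara, *Euler transformation formula for multiple basic hypergeometric series of type A and some applications*, Adv. Math. 187 (2004), 53–97.

[KN] Y. Kajihara and M. Noumi, *Multiple elliptic hypergeometric series. An approach from the Cauchy determinant*, Indag. Math. 14 (2003), 395–421; arXiv:math/0306219.

[M] S. C. Milne, *An elementary proof of the Macdonald identities for $A_l^{(1)}$*, Adv. Math. 57 (1985), 34–70.

[MS] S. C. Milne and M. Schlosser, *A new $A_n$ extension of Ramanujan's ${}_1\psi_1$ summation with applications to multilateral $A_n$ series*, Rocky Mountain J. Math. 32 (2002), 759–792; arXiv:math/0010162.

[R1] H. Rosengren, *Reduction formulas for Karlsson–Minton-type hypergeometric functions*, Constr. Approx. 20 (2004), 525–548; arXiv:math/0202232.

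[R2] H. Rosengren, *Karlsson–Minton type hypergeometric functions on the root system $C_n$*, J. Math. Anal. Appl. 281 (2003), 332–345; arXiv:math/0205108.

[S] G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
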